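\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\lfs}{lfs}
\DeclareMathOperator{\rch}{rch}
\DeclareMathOperator{\ax}{ax}

\title{Local feature size, optimal tangent variation,\\ and graphs over the tangent space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove three results on a topologically embedded manifold $\M\subset\R^d$ of positive reach. In each of them the reach is replaced by the local feature size $\lfs(p)$ at a single point.

Firstly, the tangent spaces satisfy $\sin\angle(T_p\M,T_q\M)\le d_\M(p,q)/\lfs(p)$, where $d_\M$ is the geodesic distance. Equality occurs for every angle below $\pi/2$, in every dimension at least two and every codimension.

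Secondly, for hypersurfaces the same optimal bound holds with the Euclidean distance. This disproves a conjecture of Khoury and Shewchuk. In higher codimension this Euclidean version is false, and we give a substitute that is optimal up to and including the third order.

Thirdly, near $p$ the manifold is the graph of a locally $C^{1,1}$ function over the ball of radius $0.86\,\lfs(p)$ in $T_p\M$.
\end{abstract}

\section{Introduction}

The medial axis $\ax(\M)$ of a closed set $\M\subset\R^d$ consists of the points that have several closest points in $\M$. The distance from $p\in\M$ to $\ax(\M)$ is the local feature size $\lfs(p)$ \cite{Federer,AB}, and its infimum over $\M$ is Federer's reach $\rch(\M)$. We determine how far the tangent space of a manifold can turn away from $T_p\M$ when only $\lfs(p)$ is known.

\subsection*{Previous work}

\paragraph{Differentiability}
Lytchak \cite{Lytchak} showed that a topological submanifold of positive reach is $C^{1,1}$. Lieutier and Wintraecken \cite{LW} gave an elementary and quantitative proof. Their Theorem~1 writes $\M$ near $p$ as a graph over the open ball of radius $\rch(\M)$ in $T_p\M$.

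\paragraph{Tangent variation and the reach}
The bound
\begin{equation}\label{eq:LW}
\angle(T_p\M,T_q\M)\le d_\M(p,q)/\rch(\M)
\end{equation}
is proved in \cite{BLW} for $C^2$ manifolds and in \cite{LW} for all manifolds of positive reach. The latter paper also identifies the best Lipschitz constant of $p\mapsto T_p\M$ as the inverse of the local reach, which is again an infimum over all of $\M$. Spheres attain these bounds.

\paragraph{Tangent variation and the local feature size}
Bounds in terms of $\delta=|p-q|/\lfs(p)$ go back to Amenta and Bern \cite{AB} and Amenta and Dey \cite{AD}. The strongest ones known to us are due to Khoury and Shewchuk \cite{KS}. For hypersurfaces and for general codimension they are, respectively,
\begin{align*}
\eta_1(\delta)&=\arccos\Big(1-\frac{\delta^2}{2\sqrt{1-\delta^2}}\Big)=\delta+\tfrac7{24}\delta^3+O(\delta^5),\\
\eta_2(\delta)&=\arccos\sqrt{1-\frac{\delta^2}{\sqrt{1-\delta^2}}}=\delta+\tfrac5{12}\delta^3+O(\delta^5).
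\end{align*}
These reach $\pi/2$ at $\delta\approx0.910$ and $\delta\approx0.786$. Khoury and Shewchuk conjecture that $\eta_1$ is sharp for hypersurfaces, and that it is a lower bound for the worst case in every codimension \cite[Section~2]{KS}.

\subsection*{Motivation and related work}

One small feature makes the reach small, and so weakens \eqref{eq:LW} on the entire manifold. For this reason sampling conditions in reconstruction and meshing are often stated with the local feature size. The bound $\eta_1$ is an ingredient of the recent sampling theorems of Shewchuk \cite{Shewchuk} and Khoury \cite{Khoury}.

We borrow two ideas. From \cite{KS} we take the empty tangent balls whose centres range over the ball of radius $\lfs(p)$ around $p$. From \cite{Lytchak,LW} we take the passage from such balls to a Lipschitz derivative by means of semiconvexity. The bound $\eta_1$ compares the balls at $p$ with the balls at $q$. We use the balls at all intermediate points as well, through a maximum principle.

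\paragraph{Contribution}
All manifolds are topologically embedded, closed as subsets of $\R^d$, and without boundary. They need not be compact. The angle between two subspaces of equal dimension is their largest principal angle.

\begin{theorem}\label{thm:geo}
Let $\M\subset\R^d$ be an $n$-manifold of positive reach. For all $p,q\in\M$,
\begin{equation}\label{eq:main}
\sin\angle(T_p\M,T_q\M)\le\frac{d_\M(p,q)}{\lfs(p)}.
\end{equation}
For all $2\le n<d$ and $0<\delta<1$ there are $\M,p,q$ for which both sides equal $\delta$.
\end{theorem}

Applying \eqref{eq:main} to ever finer subdivisions of a shortest path gives back \eqref{eq:LW}. Spheres are not extremal for \eqref{eq:main}. Our extremal surface contains a straight segment, around which its tangent plane twists.

We turn to the Euclidean distance. For $0<\delta<1$, let $\Theta_{n,d}(\delta)$ be the supremum of $\angle(T_p\M,T_q\M)$ over all $n$-manifolds $\M\subset\R^d$ of positive reach and all $p,q\in\M$ with $|p-q|\le\delta\lfs(p)$. Put
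\[
F(\delta)=\int_0^\delta\frac{\mathrm{d}m}{\sqrt{(1-m^2)(1-m^2/4)}}=\delta+\tfrac5{24}\delta^3+O(\delta^5).
\]

\begin{theorem}\label{thm:chord}
Let $1\le n<d$ and $0<\delta<1$.
\begin{enumerate}
\item[(a)] If $n=1$, then $\Theta_{n,d}(\delta)=2\arcsin(\delta/2)$.
\item[(b)] If $n=d-1\ge2$, then $\Theta_{n,d}(\delta)=\arcsin\delta$.
\item[(c)] If $2\le n\le d-2$, then $\arcsin\delta\le\Theta_{n,d}(\delta)\le F(\delta)$, and $\Theta_{n,d}(\delta)=\delta+\frac5{24}\delta^3+o(\delta^3)$ as $\delta\to0$.
\end{enumerate}
\end{theorem}

We do not determine $\Theta_{n,d}$ exactly in case (c). The two bounds given there differ by less than $7.4\%$ on the whole range. Since $\arcsin\delta=\delta+\frac16\delta^3+O(\delta^5)$, statement (b) does not extend to higher codimension.

\begin{remark}
Both conjectures of \cite{KS} mentioned above fail, for every $\delta>0$ at which $\eta_1$ is defined. Indeed, $1-\delta^2/2\ge\sqrt{1-\delta^2}$ gives
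\[
\eta_1'(\delta)=\frac{1-\delta^2/2}{(1-\delta^2)^{5/4}}\Big(1-\frac{\delta^2}{4\sqrt{1-\delta^2}}\Big)^{-1/2}>F'(\delta),
\]
so $\arcsin\delta<F(\delta)<\eta_1(\delta)$. The bound in (b) also holds for consistently oriented unit normals, which is the convention of \cite{KS}. This is because $\M\cap B(p,\delta\lfs(p))$ is connected (Lemma~\ref{lem:height}) and the angle does not reach $\pi/2$ on it.
\end{remark}

The last result is the counterpart of \cite[Theorem~1]{LW}. We denote open balls by $B^\circ$, closed balls by $B$, and the orthogonal projection of $x-p$ on $T_p\M$ by $\pi_p(x)$.

\begin{theorem}\label{thm:graph}
Let $\M$ be a manifold of positive reach and let $p\in\M$ with $\lfs(p)<\infty$. Put $\delta_0=1$ if $\M$ is a curve or a hypersurface, and $\delta_0=F^{-1}(\pi/2)\approx0.995$ otherwise. Put $r_0=\delta_0\sqrt{1-\delta_0^2/4}$, so that $r_0=\sqrt3/2$ or $r_0\approx0.863$. Then
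\[
\M\cap B^\circ(p,\delta_0\lfs(p))\cap\pi_p^{-1}\big(B^\circ(0,r_0\lfs(p))\big)
\]
is the graph of a locally $C^{1,1}$ function over $B^\circ(0,r_0\lfs(p))\subset T_p\M$.
\end{theorem}

Whenever the main text gives a sketch, the complete proof is in Appendix~\ref{app}.

\section{Preliminaries}\label{sec:prelim}

We collect the results from the literature that we need. We write $N_x\M$ for the normal space at $x$ and $\pi_\M$ for the closest point projection.

\begin{theorem}[Proposition 1.4 of \cite{Lytchak}, Theorem 1 of \cite{LW}]\label{thm:C11}
A manifold $\M$ of positive reach is, near each $x\in\M$, the graph of a $C^{1,1}$ function from $T_x\M$ to $N_x\M$.
\end{theorem}

Conversely, a compact $C^{1,1}$ submanifold has positive reach, by \cite[Theorem~4.18]{Federer}. The hypothesis $\rch(\M)>0$ enters our upper bounds only through Theorem~\ref{thm:C11}.

\begin{lemma}[Theorem 4.8 (6) and (12) of \cite{Federer}]\label{lem:ray}
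Let $x\in\M$ and $v\in N_x\M$. If the segment from $x$ to $x+v$ lies in an open set disjoint from $\ax(\M)$, then $\pi_\M(x+v)=x$. In particular $2\ip{v}{y-x}\le|y-x|^2$ for all $y\in\M$.
\end{lemma}

\begin{lemma}[Theorem 4.8 (8) of \cite{Federer}]\label{lem:proj}
If $z,z'\notin\ax(\M)$ lie within distance $\varepsilon$ of $\M$, and $\lfs\ge a>\varepsilon$ at their projections, then $|\pi_\M(z)-\pi_\M(z')|\le\frac a{a-\varepsilon}|z-z'|$.
\end{lemma}

\begin{lemma}[Corollary 3.3.8 of \cite{CS}]\label{lem:semi}
If both functions $\frac C2|u|^2\pm f(u)$ are convex on a convex open set, then $\nabla f$ is $C$-Lipschitz there.
\end{lemma}

\begin{center}
\fbox{\parbox{0.92\textwidth}{In Sections~\ref{sec:balls}--\ref{sec:geo} we assume that $p=0$ and $\lfs(p)>1$, and we fix a finite $R$ with $1<R\le\lfs(p)$. When a point $x\in\M$ is understood, $a^\top$ and $a^\perp$ are the components of a vector $a$ in $T_x\M$ and $N_x\M$.}}
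\end{center}

This loses no generality. We take any number smaller than $\lfs(p)$ as the unit of length, and let it tend to $\lfs(p)$ in the final inequality.

\section{Empty balls and (generalized) curvature}\label{sec:balls}

In this section we translate the absence of the medial axis from $B^\circ(0,R)$ into bounds on the position and the curvature of $\M$. For surfaces in $\R^3$, part (a) of the first lemma is contained in \cite[Lemma~3.2]{Khoury}. Part (b) is a local form of the distortion bound of \cite[Theorem~1]{BLW}.

\begin{lemma}\label{lem:height}
Let $x\in\M$ with $r=|x|<1$.
\begin{enumerate}
\item[(a)] The components of $x$ in $N_p\M$ and in $N_x\M$ both have length at most $r^2/2$.
\item[(b)] A path in $\M\cap B(0,r)$ of length at most $2\arcsin(r/2)$ joins $x$ to $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $N_p\M$, apply Lemma~\ref{lem:ray} at $p$ to unit normals. For $N_x\M$, write $x^\perp=h\nu$ with $h\ge0$ and $\nu$ a unit normal. The point $z=x-(h+\sqrt{1-r^2+h^2})\nu$ has norm $1$. By Lemma~\ref{lem:ray}, $|z-x|\le|z-p|=1$, which gives $2h\le r^2$.

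By (a), $|y^\top|\ge|y|\sqrt{1-|y|^2/4}$ for $y\in\M$ with $0<|y|<1$. Along the flow of the unit tangent field $-y^\top/|y^\top|$, the norm $|y|$ therefore decreases at a rate of at least $\sqrt{1-|y|^2/4}$. Integration gives (b).
\end{proof}

\paragraph{A chart and a normal field}
Fix $x\in\M$ with $|x|<1$ and a unit vector $\nu\in N_x\M$. Put
\[
h=\ip x\nu,\qquad D_R=R^2-|x|^2,\qquad\rho=\sqrt{D_R+h^2}>|h|.
\]
Let $\Phi(u)=x+u+\phi(u)$, for small $u\in T_x\M$, be the parametrization given by Theorem~\ref{thm:C11}, and let $f=\ip\nu\phi$. The vector $\nu_u=\nu-\nabla f(u)$ is normal to $\M$ at $\Phi(u)$, and
\begin{equation}\label{eq:exp}
\nabla f(u)=O(|u|),\qquad|\nu_u|=1+O(|u|^2),\qquad\ip{\Phi(u)-x}{\nu_u}=O(|u|^2).
\end{equation}

\begin{lemma}\label{lem:curv}
As $u\to0$ we have $|D_R\nabla f(u)-hu|\le(\rho+o(1))|u|$.
\end{lemma}

\begin{proof}
The point $x+t\nu$ lies in $B^\circ(0,R)$ for $t_-<t<t_+$, where $t_\pm=-h\pm\rho$. Note that $1/t_\pm=(h\pm\rho)/D_R$. For fixed $t\in(t_-,t_+)$ and small $u,u'$, Lemma~\ref{lem:ray} applies to the normal $t\nu_u$ at $\Phi(u)$ and gives
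\[
2t\big(f(u')-f(u)-\ip{\nabla f(u)}{u'-u}\big)\le|\Phi(u')-\Phi(u)|^2=(1+o(1))|u'-u|^2.
\]
Take one $t$ close to $t_+$ and one close to $t_-$. We find that for each $C>\rho/D_R$ there is a ball around $0$ on which both functions $\frac C2|u|^2\pm\big(f(u)-\frac h{2D_R}|u|^2\big)$ lie above their tangent planes. They are convex there, and Lemma~\ref{lem:semi} applies.
\end{proof}

The next lemma plays the role of the Lagrange multiplier rule. It allows us to avoid second derivatives of $\M$.

\begin{lemma}\label{lem:contact}
Let $V_0,w,e\in T_x\M$ with $e\ne0$. Suppose that for every $v\in T_x\M$ with $\ip ve<0$,
\[
\ip{V_0}{\tau v}-\ip w{\nabla f(\tau v)}\ge-o(\tau)\qquad(\tau\to0^+).
\]
Then there is $\mu\ge0$ such that $V=V_0+\mu e$ satisfies the two equivalent inequalities
\begin{equation}\label{eq:contact}
D_R|V|^2-2h\ip Vw\le|w|^2,\qquad\qquad\rho|V|\le|w+hV|.
\end{equation}
\end{lemma}

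\begin{proof}
Put $X=D_RV_0-hw$. By Lemma~\ref{lem:curv}, $\ip Xv+\rho|w||v|\ge0$ when $\ip ve<0$, and by continuity also when $\ip ve=0$. If $\ip Xe\ge0$, let $\mu=0$. Otherwise choose $\mu>0$ such that $X+\mu D_Re$ is orthogonal to $e$. In both cases $v=-(X+\mu D_Re)$ satisfies $\ip ve\le0$ and $\ip Xv=-|v|^2$. Hence $|D_RV-hw|=|v|\le\rho|w|$. Squaring and using $\rho^2=D_R+h^2$ gives \eqref{eq:contact}.
\end{proof}

\section{Tangent variation and the Euclidean distance}\label{sec:chord}

In this section we prove the upper bounds of Theorem~\ref{thm:chord} and deduce Theorem~\ref{thm:graph}. The idea is to measure the distance from $p$ to a normal line, rather than to its foot point. For a unit vector $\nu\in N_x\M$ this distance is
\[
m(x,\nu)=\sqrt{|x|^2-\ip x\nu^2}\le|x|.
\]
We write $\theta(\nu)$ for the angle between $\nu$ and $N_p\M$.

\begin{lemma}\label{lem:line}
Let $G=\arcsin$ if $\M$ is a hypersurface and $G=F$ otherwise. Let $\delta<1$ satisfy $G(\delta)<\pi/2$. Then $\theta(\nu)\le G(m(x,\nu))$ for all $x\in\M\cap B(0,\delta)$ and all unit vectors $\nu\in N_x\M$.
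\end{lemma}

\begin{proof}
Suppose not. Then for some $0<\varepsilon<\pi/2-G(\delta)$, the compact set of pairs $(x,\nu)$ with $|x|\le\delta$ and $\theta\ge G(m)+\varepsilon$ is nonempty. Choose a pair in it with $|x|$ minimal. Clearly $x\ne p$, so $m\ge|x^\top|>0$ by Lemma~\ref{lem:height}. The pair is a limit of pairs with smaller $|x|$, and hence $\theta=G(m)+\varepsilon\in(0,\pi/2)$. Thus $\theta$ is smooth near $\nu$, and the tangential component $g$ of its gradient at $\nu$ satisfies $|g|\le1$.

We move to the pair $(\Phi(u),\nu_u/|\nu_u|)$. By \eqref{eq:exp}, up to $O(|u|^2)$, the quantity $m^2/2$ changes by $\ip{x^\top}{u+h\nabla f(u)}$ and $\theta$ changes by $-\ip g{\nabla f(u)}$. So $G(m)-\theta$ changes by
\[
\ip{V_0}u+\ip{hV_0+g}{\nabla f(u)}+O(|u|^2),\qquad V_0=\frac{G'(m)}m\,x^\top.
\]
By minimality this change is positive for $u=\tau v$ with $\ip v{x^\top}<0$ and small $\tau>0$. Lemma~\ref{lem:contact}, with $e=x^\top$ and $w=-hV_0-g$, gives a $\mu\ge0$ with
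\[
\rho\big(|V_0|+\mu|x^\top|\big)\le|h\mu x^\top-g|\le|h|\mu|x^\top|+1.
\]
As $|h|<\rho$, we get $\rho|V_0|\le1$. Since $\rho^2=R^2-m^2>1-m^2$, it follows that
\begin{equation}\label{eq:contra}
G'(m)\sqrt{1-m^2}\;\frac{|x^\top|}m<1.
\end{equation}

For a hypersurface $m=|x^\top|$, and \eqref{eq:contra} is a contradiction. In general $m^2=|x^\top|^2+k^2$ with $0\le k\le|x^\perp|<1$. Lemma~\ref{lem:height}(a) gives
\[
2k-k^2\le2|x^\perp|-|x^\perp|^2\le|x^\top|^2,
\]
that is, $k\le m^2/2$. Hence $|x^\top|/m\ge\sqrt{1-m^2/4}$, which contradicts \eqref{eq:contra} for $G=F$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:chord}]
We have $\angle(T_p\M,T_q\M)=\angle(N_p\M,N_q\M)$, which is the maximum of $\theta$ over the unit normals at $q$. So (b) and (c) follow from Lemma~\ref{lem:line}; there is nothing to prove if $F(\delta)\ge\pi/2$. For a curve, Lemma~\ref{lem:height}(a) says that both tangent lines make an angle of at most $\arcsin(|q|/2)$ with the chord $pq$. This gives (a).
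\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
We follow the covering argument of \cite{LW}. Scale so that $\lfs(p)=1$, and let $U$ be the set in the statement. By Theorem~\ref{thm:chord}, $\angle(T_p\M,T_x\M)<\pi/2$ on $U$, so $\pi_p$ is a local $C^{1,1}$ diffeomorphism on $U$. By Lemma~\ref{lem:height}(a), $|\pi_p(x)|\ge|x|\sqrt{1-|x|^2/4}$. Therefore $\pi_p\colon U\to B^\circ(0,r_0)$ is proper, and $p$ is the only preimage of $0$. A proper local homeomorphism to a ball is a covering, and this covering has one sheet.
\end{proof}

\section{From Euclidean to geodesic distance}\label{sec:geo}

In this section we prove \eqref{eq:main}. Fix $x\in\M$ with $0<L=d_\M(p,x)<1$. Let $\gamma\colon[0,L]\to\M$ be a shortest path from $p$ to $x$, parametrized by arc length; it exists because $\M$ is closed. Let $P(s)$ be the orthogonal projection on $T_{\gamma(s)}\M$, which is Lipschitz in $s$. We use the notation
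\[
r=|x|,\qquad D=1-r^2,\qquad K=1+r^2,\qquad\lambda=1-L^2,\qquad Z=L^2-r^2=D-\lambda.
\]
Lemma~\ref{lem:height}(b) gives $r^2\ge2-2\cos L$, so $0\le Z\le L^4/12$.

\begin{lemma}\label{lem:var}
The path $\gamma$ is $C^{1,1}$, and $\gamma''=P'\gamma'$ is normal to $\M$ almost everywhere. With $e=\gamma'(L)$ we have, for each $v\in T_x\M$,
\[
d_\M(p,\Phi(\tau v))\le L+\tau\ip ev+O(\tau^2).
\]
\end{lemma}

\begin{proof}[Sketch of proof]
This is the usual first variation of length, carried out with $\pi_\M$.
\end{proof}

For a straight path $Le=x^\top$. In general the difference is controlled by the defect $Z$.

\begin{lemma}\label{lem:defect}
There is $\zeta\in[0,1]$ such that
\[
|x^\perp|^2\le\zeta L\sqrt{2Z}\quad\text{and}\quad|Le-x^\top|^2\le\Gamma ZL^2,\quad\text{where }\ \Gamma=(1-\zeta^2)\Big(\frac13+\frac12\log\frac1D\Big).
\]
\end{lemma}

\begin{proof}[Sketch of proof]
We differentiate $s\gamma'-P\gamma$, bound the result with Lemma~\ref{lem:curv}, and apply the Cauchy--Schwarz inequality.
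\end{proof}

\begin{lemma}\label{lem:form}
Let $0\le\chi\le\lambda+2|x^\perp|^2/K$ and put
\[
Q(t,b)=t^2-2(1+Z)tb+2b^2+2\lambda(r^2t^2+r^2tb+b^2).
\]
Then $Q(t,b)+\chi\big(r^2t^2-b^2-(\Gamma-1)(t+b)^2\big)\ge0$ for all $t,b\in\R$.
\end{lemma}

\begin{proof}[Sketch of proof]
The factor $\Gamma$ grows only logarithmically as $D\to0$, whereas $\chi=O(\sqrt D)$. With explicit constants the claim reduces to the sign of one discriminant.
\end{proof}

As in Section~\ref{sec:chord}, the maximum principle is applied to a statement that is stronger than the one we want. Fix a unit vector $\nu_0\in N_p\M$. For $t\in\R$ put
\[
W=\nu_0-tx,\qquad\Pi=2-t^2-|W|^2,\qquad\Omega(x,t)=|W^\perp|^2-\lambda\Pi.
\]

\begin{lemma}\label{lem:Omega}
We have $\Omega(x,t)\ge0$ for all $t\in\R$ and all $x\in\M$ with $d_\M(p,x)<1$.
\end{lemma}

\begin{proof}
Write $\ell=\ip{\nu_0}x$. Then $|\ell|\le r^2/2$ and $\Pi=1+2t\ell-Kt^2$. For $|t|\ge1$ this gives $\Pi\le0$, and the claim holds. Also $\Omega(p,t)=t^2$.

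\emph{Step 1: points close to $p$.}
Fix $a$ with $1/R<a<1$. Lemma~\ref{lem:curv}, applied at $p$, shows that $|\nu_0^\top|\le aL$ when $L$ is small. For $|t|\le1$ we then have
\[
|W^\top|^2\le L^2(a^2+3|t|),\qquad|W|^2-\Pi\ge t^2-2|t|L^2,\qquad\Pi\ge1-3|t|.
\]
Hence, for small $L>0$,
\[
\Omega=|W|^2-\Pi+L^2\Pi-|W^\top|^2\ge t^2-8|t|L^2+(1-a^2)L^2\ge(1-a^2)L^2-16L^4>0.
\]

\emph{Step 2: a first zero.}
Suppose that the lemma fails. By Step 1 and compactness, among the pairs with $x\ne p$, $|t|\le1$ and $\Omega\le0$ there is one with minimal $L\in(0,1)$. Approaching $x$ along $\gamma$ shows that $\Omega(x,\cdot)\ge0$ on $\R$. So $\Omega$ and $\partial_t\Omega$ both vanish at $(x,t)$. With $\beta=|W^\perp|$ and $j=Kt-\ell$ this means
\[
\beta^2=\lambda\Pi,\qquad\ip{W^\perp}x=\lambda j.
\]
The identity $j^2=K(1-\Pi)+\ell^2$ shows that $\Pi$ and $j$ cannot both vanish. Hence $\beta>0$ and $\Pi>0$. We put
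\[
\nu=W^\perp/\beta,\qquad w=W^\top,\qquad k=\lambda/\Pi,\qquad\chi=k|w|^2,
\]
and use the notation of Section~\ref{sec:balls} for the pair $(x,\nu)$. Then $\beta h=\lambda j$, and so
\[
h^2=kj^2=K(k-\lambda)+k\ell^2.
\]
Since $|h|\le r^2/2$, it follows that $k\le\lambda+h^2/K\le1$. Using $Kt=j+\ell$ and $|w|^2\le|W|^2\le2-\Pi$, we obtain
\begin{equation}\label{eq:sizes}
\sqrt k\,|j|\le\frac12,\qquad\sqrt k\,|t|\le\frac{|h|+|\ell|}K\le\frac12,\qquad\chi\le2k-\lambda\le\lambda+\frac{2h^2}K.
\end{equation}

\emph{Step 3: moving the point.}
Keep $t$ fixed and replace $x$ by $\Phi(u)$, with $u=\tau v$. The new vector $W$ differs from $\beta\nu_u+w$ by $O(\tau)$, so its normal component is $\beta\nu_u+O(\tau)$. By \eqref{eq:exp}, its inner product with $\nu_u$ is $\beta-\ip w{\nabla f(u)}+O(\tau^2)$. Thus, up to $O(\tau^2)$, $|W^\perp|^2$ changes by $-2\beta\ip w{\nabla f(u)}$, while $\Pi$ changes by $2t\ip wu$. Together with Lemma~\ref{lem:var} this gives
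\[
\tfrac12\Omega(\Phi(u),t)\le\ip{\Pi Le-\lambda tw}u-\ip{\beta w}{\nabla f(u)}+O(\tau^2).
\]
If $\ip ve<0$ and $\tau>0$ is small, the left-hand side is nonnegative by the minimality of $L$. We apply Lemma~\ref{lem:contact} with $\beta w$ in the place of $w$, and divide the first inequality in \eqref{eq:contact} by $\lambda\Pi$. We find a $\sigma\ge L$ such that $Y=\sigma e-ktw$ satisfies
\[
\frac{D_R}k|Y|^2-2j\ip Yw-|w|^2\le0.
\]
Consider the convex function
\[
\Delta(s)=\frac Dk|se-ktw|^2-2j\ip{se-ktw}w-|w|^2.
\]
We have $\Delta(\sigma)<0$. If $Y\ne0$ this follows from $D<D_R$, and if $Y=0$ it follows from $w\ne0$. By \eqref{eq:sizes}, $\Delta(0)=(Dkt^2+2kjt-1)|w|^2\le0$. Since $0<L\le\sigma$, we conclude that $\Delta(L)<0$.

\emph{Step 4: the contradiction.}
Put $b=t-\ell$, so that $j=r^2t+b$ and $j+Dt=t+b$. Expanding gives
\[
\Delta(L)=\frac{DL^2}k-|w|^2-2(t+b)\ip{Le}w+\chi\big((t+b)^2+r^2t^2-b^2\big).
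\]
From $D/k=\Pi+Z/k$, $|w|^2=|W|^2-\lambda\Pi$ and $\ip xw=\ip xW-\lambda j$ we get
\[
\frac{DL^2}k-|w|^2=\frac{ZL^2}k+(3-2r^2)t^2-4tb,\qquad\ip xw=(D-\lambda r^2)t-(1+\lambda)b.
\]
With $E=Le-x^\top$, substitution yields
\[
\Delta(L)=Q(t,b)+\chi\big((t+b)^2+r^2t^2-b^2\big)+\frac{ZL^2}k-2(t+b)\ip Ew.
\]
By Lemma~\ref{lem:defect} and the inequality of arithmetic and geometric means,
\[
2|t+b|\,|E|\,|w|\le\frac{ZL^2}k+\Gamma\chi(t+b)^2.
\]
Since $|h|\le|x^\perp|$, the last bound in \eqref{eq:sizes} allows us to apply Lemma~\ref{lem:form}. We obtain $\Delta(L)\ge0$, contradicting Step 3.
\end{proof}

\begin{proof}[Proof of inequality \eqref{eq:main}]
If $d_\M(p,q)<1$, Lemma~\ref{lem:Omega} with $t=0$ gives $|\nu_0^\top|\le d_\M(p,q)$ at $q$. Otherwise this inequality is trivial. The maximum of $|\nu_0^\top|$ over the unit vectors $\nu_0\in N_p\M$ is $\sin\angle(T_p\M,T_q\M)$.
\end{proof}

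\section{Attaining the bounds}\label{sec:ex}

In this section we construct two surfaces, which provide the lower bounds for $n\ge2$. The first bounds a union of balls whose centres run along Viviani's curve on the unit sphere. Put
\[
\nu(s)=(0,\sin s,\cos s),\qquad c(s)=(\sin s,0,0)+\cos s\;\nu(s).
\]

\begin{lemma}\label{lem:viviani}
Let $0<s_0<\pi/2$, and let $\M$ be the boundary of $\bigcup_{|s|\le s_0}B(c(s),\cos s)$. Then $\M$ is a compact $C^{1,1}$ surface, and $\ax(\M)$ is disjoint from $B^\circ(0,1)$. For $|s|\le s_0$ the point $(\sin s,0,0)$ lies on $\M$ and has normal $\nu(s)$.
\end{lemma}

\begin{proof}[Sketch of proof]
For $|z|<1$, every critical point of $s\mapsto|z-c(s)|-\cos s$ is a strict local minimum. So there is only one minimizer, and it determines the point of $\M$ closest to $z$.
\end{proof}

The second surface uses an extra normal direction to bend the curve around which the tangent plane twists.

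\begin{lemma}\label{lem:R4}
We have $\liminf_{\delta\to0}\big(\Theta_{2,4}(\delta)-\delta\big)/\delta^3\ge\frac5{24}$.
\end{lemma}

\begin{proof}[Sketch of proof]
We start from the graph of $(x,y)\mapsto(\frac12(x^2-y^2),\alpha xy)$, with $\alpha$ slightly less than $1$. We add a quartic term that keeps the focal points away from the origin, and flatten the graph outside a small region.
\end{proof}

\begin{proof}[End of the proofs of Theorems~\ref{thm:geo} and~\ref{thm:chord}]
In Lemma~\ref{lem:viviani} take $s_0=\arcsin\delta$, $p=0$ and $q=(\delta,0,0)$. Then $|p-q|=d_\M(p,q)=\delta$, the tangent planes make the angle $\arcsin\delta$, and $\lfs(p)\ge1$. Inequality \eqref{eq:main} forces $\lfs(p)=1$.

Replacing a surface $\M$ by $\M\times\R^{n-2}\times\{0\}\subset\R^d$ preserves angles, distances and the local feature size. So this example and Lemma~\ref{lem:R4} give the equality case of Theorem~\ref{thm:geo} and the lower bounds in Theorem~\ref{thm:chord}(b) and (c). A circle attains the bound in (a).
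\end{proof}

\appendix

\section{Proofs}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:var}]
Let $X$ be a Lipschitz tangent field along $\gamma$ with $X(0)=0$. Since $\M$ is $C^{1,1}$, the curve $\gamma+\tau X$ stays within distance $O(\tau^2)$ of $\M$. By Lemma~\ref{lem:proj}, its projection on $\M$ has length at most
\[
L+\tau\int_0^L\ip{\gamma'}{X'}\ud s+O(\tau^2).
\]
If $X(L)=0$ the integral must vanish, because $\gamma$ is shortest. Taking $X=P\eta$ for a test function $\eta$ with values in $\R^d$ gives $\int\big(\ip{P'\gamma'}\eta+\ip{\gamma'}{\eta'}\big)\ud s=0$. So $\gamma''=P'\gamma'$ in the sense of distributions. This field is bounded, and it is normal because $PP'P=0$.

Now choose $X$ with $X(L)=v$. Integration by parts shows that the integral equals $\ip ev$. The endpoint $\pi_\M(x+\tau v)$ is at geodesic distance $O(\tau^2)$ from $\Phi(\tau v)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:defect}]
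Along $\gamma$ define
\[
E(s)=s\gamma'-P\gamma,\qquad A(s)=|s\gamma'-\gamma|^2,\qquad Z(s)=s^2-|\gamma|^2.
\]
Then $sZ'-Z=A$, so
\begin{equation}\label{eq:Z}
\int_0^L\frac{A}{s^2}\ud s=\frac{Z(L)}L.
\end{equation}
Take a parameter at which $P$ and $\gamma'$ are differentiable and $\gamma''=P'\gamma'$. Write $\gamma^\perp=h\nu$ with $\nu$ a unit normal, so that $h^2\le A$. Put $a=P'\nu$. In the chart at $\gamma(s)$ we have $\gamma(s+\tau)=\Phi(u)$ with $u=\tau\gamma'+o(\tau)$, and $P(s+\tau)\nu_u=0$. Hence $a=\lim_{\tau\to0}\nabla f(u)/\tau$, which is a tangent vector. By Lemma~\ref{lem:var},
\[
PE'=-ha,\qquad A'=-2s\ip\gamma{\gamma''}=-2sh\ip a{\gamma'}.
\]
Lemma~\ref{lem:curv} gives $|D_Ra-h\gamma'|\le\rho$. After squaring, this yields
\[
(1-|\gamma|^2)|a|^2\le D_R|a|^2\le1+2h\ip a{\gamma'}=1-A'/s.
\]
Since $E$ is tangent, $|E|'\le|PE'|\le\sqrt A\,|a|$ almost everywhere. By Cauchy--Schwarz,
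\begin{equation}\label{eq:CS}
|E(L)|^2\le\int_0^L\frac{A\,(1-A'/s)}{s^2}\ud s\;\int_0^L\frac{s^2}{1-|\gamma|^2}\ud s.
\end{equation}
As $A\le4s^2$, integration by parts gives $\int_0^LAA'/s^3\ud s\ge A(L)^2/(2L^3)$. By \eqref{eq:Z}, the first factor in \eqref{eq:CS} is at most $L^{-3}\big(ZL^2-\frac12A(L)^2\big)$, where $Z=Z(L)$. This factor is nonnegative, so $A(L)=\zeta L\sqrt{2Z}$ for some $\zeta\in[0,1]$. This proves the first claim, because $|x^\perp|^2\le A(L)$. It also bounds the first factor by $L^{-3}(1-\zeta^2)ZL^2$.

Next, $(|\gamma|^2)''=2-A'/s\ge1$, so $|\gamma|$ is increasing. Thus $|\gamma(L\sigma)|\le\min(\sigma,r)$ for $\sigma\in[0,1]$. The second factor in \eqref{eq:CS} is therefore at most $L^3I(r)$, where
\[
I(r)=\int_0^1\frac{\sigma^2\ud\sigma}{1-\min(\sigma,r)^2},\qquad I(0)=\frac13,\qquad I'(r)=\frac{2r(1-r^3)}{3(1-r^2)^2}\le\frac r{1-r^2}.
\]
So $I(r)\le\frac13+\frac12\log\frac1D$, and the second claim follows.
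\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:form}]
The expression is affine in $\chi$, so it suffices to treat the two extreme values. For $\chi=0$ the claim follows from $(1+Z)^2\le(13/12)^2<2$ and $r^2t^2+r^2tb+b^2\ge0$.

Let $\chi=\lambda+\chi_1$, where $\chi_1=2|x^\perp|^2/K\le r^4/(2K)\le1/4$. We have $3r^2t^2+2r^2tb+b^2\ge r^2(t+b)^2$. So the expression is at least
\begin{equation}\label{eq:form}
t^2-2(1+Z)tb+\tfrac74b^2-\kappa(t+b)^2,\qquad\kappa=\lambda(\Gamma-1-r^2)+\chi_1(\Gamma-1).
\end{equation}

For the first term of $\kappa$, note that $\Gamma-1-r^2\le\frac12\log\frac1D+D-\frac53$. The right-hand side is convex in $D$ and negative at $D=\frac1{20}$ and $D=1$, hence negative in between. For $D\le\frac1{20}$ it is at most $\frac12\log\frac1D-\frac85$. As $0<\lambda\le D$,
\[
\lambda(\Gamma-1-r^2)\le\max_{D>0}D\Big(\frac12\log\frac1D-\frac85\Big)=\frac12\exp\Big(-\frac{21}5\Big)<0.0076.
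\]

For the second term, the inequality $\log y\le y\exp(-1)$ with $y=\exp(-\frac23)/\sqrt D$ gives
\[
\Gamma-1\le(1-\zeta^2)\Big(\frac12\log\frac1D-\frac23\Big)\le(1-\zeta^2)\frac{\exp(-5/3)}{\sqrt D}.
\]
Moreover $K=1+L^2-Z\ge2L-L/12$ and $Z\le D$. Lemma~\ref{lem:defect} therefore gives $\chi_1\le\frac{24}{23}\zeta\sqrt{2D}$. Since $\zeta(1-\zeta^2)\le2/(3\sqrt3)$,
\[
\chi_1(\Gamma-1)\le\frac{24}{23}\cdot\frac{2\sqrt2}{3\sqrt3}\exp\Big(-\frac53\Big)<0.1074.
\]

Thus $\kappa<0.115$, and \eqref{eq:form} is at least $0.885\,t^2-2.4\,|tb|+1.635\,b^2$. This is nonnegative because $0.885\cdot1.635>1.2^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:viviani}]
Let $J=[-s_0,s_0]$, $\varphi_z(s)=|z-c(s)|-\cos s$ and $\Psi(z)=\min_J\varphi_z$. The union of the balls is $\{\Psi\le0\}$. Fix $s\in J$ and write $S=\sin s$, $C=\cos s$. In the orthonormal frame $\big((1,0,0),\nu'(s),\nu(s)\big)$,
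\[
c=(S,0,C),\qquad c'=(C,C,-S),\qquad c''=(-S,-2S,-2C).
\]
Write $z=c+\tau u$ with $\tau>0$ and a unit vector $u=(u_1,u_2,\omega-1)$. Then $u_1^2+u_2^2+\omega^2=2\omega$, and in particular $2\omega\ge u_1^2$. Differentiation gives $\varphi_z'(s)=S\omega-C(u_1+u_2)$, which does not depend on $\tau$. If $\varphi_z'(s)=0$, then
\begin{equation}\label{eq:second}
\varphi_z''(s)=\frac{2C^2}\tau-(C+Su_1)+\frac{2\omega}C.
\end{equation}
Call $(s,u)$ \emph{admissible} if $\varphi_z'(s)(\tilde s-s)\ge0$ for all $\tilde s\in J$. This is the case whenever $s$ minimizes $\varphi_z$ on $J$.

\emph{The surface.}
Let $(s,u)$ be admissible and put $y=c(s)+Cu$, so that $\varphi_y(s)=0$. Let $\tilde s=s+\vartheta\in J$ with $\vartheta\ne0$, and write $\tilde S,\tilde C$ for its sine and cosine. In the frame above, $y=(S+Cu_1,Cu_2,C\omega)$ and $c(\tilde s)=(\tilde S,\tilde C\sin\vartheta,\tilde C\cos\vartheta)$. Substituting $Cu_2=S\omega-Cu_1-\varphi_y'(s)$, we find
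\[
|y-c(\tilde s)|^2-\tilde C^2=(\tilde S-S)^2-2C\tilde S(1-\cos\vartheta)u_1+2\omega\sin^2\vartheta+2\tilde C\varphi_y'(s)\sin\vartheta.
\]
The last term is nonnegative. If we replace $2\omega$ by its lower bound $u_1^2$, the other three terms form a quadratic polynomial in $u_1$. Its discriminant is negative, because
\[
(\tilde S-S)\sin\vartheta=(C+\tilde C)(1-\cos\vartheta)>C|\tilde S|(1-\cos\vartheta).
\]
So $\varphi_y(\tilde s)>0$. In other words, $\Psi(y)=0$ and $s$ is the only minimizer of $\varphi_y$.

Every zero $y$ of $\Psi$ arises in this way. Either $s$ is an endpoint of $J$ with $\varphi_y'(s)\ne0$, or \eqref{eq:second} gives $\varphi_y''(s)\ge C-Su_1+u_1^2/C>0$. In both cases, for $z$ near $y$ the minimizer $s(z)$ is unique and Lipschitz in $z$. Hence $\Psi$ has the Lipschitz unit gradient $(z-c(s(z)))/|z-c(s(z))|$ near $y$. It follows that $\M=\{\Psi=0\}$ is a compact $C^{1,1}$ surface, with normal $u$ at $y$. The pair $(s,-\nu(s))$ has $u_1=u_2=\omega=0$, so it is admissible. It gives the point $(\sin s,0,0)$.

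\emph{The medial axis.}
Let $|z|<1$. Since $|c(s)|=1$, we have $z\ne c(s)$ for all $s$.

Suppose first that $\Psi(z)\le0$, and let $s$ be a minimizer. Then $y=c(s)+Cu$ lies on $\M$, and $z$ lies on the radius of $B(c(s),C)$ that ends at $y$. The interior of this ball is disjoint from $\M$, and $z$ is not its centre. So $y$ is the only point of $\M$ closest to $z$.

Suppose now that $\Psi(z)>0$. Each point of $\M$ closest to $z$ is the projection of $z$ on a ball whose parameter minimizes $\varphi_z$. For every $s$, the inequality $|z|<1$ gives $0<\tau<-2\ip uc\le2(C-Su_1)$. Hence
\[
\frac{2C^2}\tau>\frac{C^2}{C-Su_1}\ge C+Su_1.
\]
By \eqref{eq:second}, $\varphi_z''>0$ at every critical point. So $\varphi_z$ has no local maximum in the interior of $J$, and its minimizer is unique.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:R4}]
Fix $0<\alpha<1$ and $\eta>0$. We write $X=(x,y)$ for points of $\R^2$, and $\partial_v$ for the derivative along a unit vector $v=(v_1,v_2)$.

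\emph{Step 1: a saddle with compact support.}
Choose a smooth function $\phi$ with compact support such that $\phi(x)=x^2/2$ on $[-1,1]$ and $|\phi''|<1$ elsewhere. Let $A$ bound $|\phi|$ and $|\phi'|$. Choose a smooth $\chi\colon\R\to[0,1]$ with compact support, equal to $1$ on a closed interval $J$ containing the support of $\phi$, and with $\|\chi''\|_\infty$ sufficiently small. Put
\[
\psi(x,y)=\phi(x)\chi(y)-\chi(x)\phi(y).
\]
On $J^2$ we have $\psi=\phi(x)-\phi(y)$. For $y\notin J$ we have $\psi=\phi(x)\chi(y)$, and
\[
|\partial_v^2\psi|\le(\chi+2A^2\chi'^2)v_1^2+(\tfrac12+A|\chi''|)v_2^2\le1.
\]
Here we used the inequality $\chi'^2\le2\|\chi''\|_\infty(1-\chi)$, which holds because $1-\chi\ge0$. The case $x\notin J$ is symmetric. So $|\partial_v^2\psi|\le1$ everywhere. The same formulas show that the compact set $\mathcal A=\{\psi_{xx}=1\}$ lies in the strip $|x|\le1$.

\emph{Step 2: the main term.}
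The map $f_0=(\frac12(x^2-y^2),xy)$ has $\partial_v^2f_0=(v_1^2-v_2^2,2v_1v_2)$, a unit vector. Let $\chi_1$ be a smooth radial cutoff with compact support that equals $1$ near the support of $\psi$. We let it vary so slowly in $\log|X|$ that $\alpha|\partial_v^2(\chi_1f_0)|<1$ everywhere. Put
\[
f=(f_1,f_2)=\alpha\chi_1f_0+(1-\alpha)(\psi,0).
\]
For $|w|\le1$ we have $\ip w{\partial_v^2f(X)}\le1$, and equality forces $w=\partial_v^2f_0=(\partial_v^2\psi,0)$. Thus equality holds only if
\begin{equation}\label{eq:active}
X\in\mathcal A,\qquad v=\pm(1,0),\qquad w=(1,0),
\end{equation}
or in the mirror case obtained by exchanging $x$ and $y$ and reversing the first normal coordinate. The whole construction has this symmetry, so we need only consider \eqref{eq:active}.

\emph{Step 3: the correction.}
Let $a\ge0$ be smooth and vanish exactly on $[-1,1]$. Put
\begin{align*}
g&=\chi_1\cdot\Big(\frac{3+2\alpha^2}6\,xy(x^2-y^2)-\frac{\alpha^2}{12}(x^4-y^4)-\Lambda\big(x^2a(y)-y^2a(x)\big)\Big),\\
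H&=\tfrac12|X-\nabla f_1|^2+|\partial_xf|^2+f_1-g_{xx}.
\end{align*}
On $[-1,1]^2$ we have $f=(\frac12(x^2-y^2),\alpha xy)$, and hence $H=(\frac32+\alpha^2)(x-y)^2\ge0$. On $\mathcal A$ the parameter $\Lambda$ contributes the term $2\Lambda a(y)$ to $H$, and $a(y)>0$ at the points of $\mathcal A$ outside this square. By compactness we can fix $\Lambda$ so large that $H>-\eta$ on $\mathcal A$.

\emph{Step 4: the local feature size.}
Let $\M_\varepsilon\subset\R^4$ be the graph of
\[
G(u)=\varepsilon^2f(u/\varepsilon)+\varepsilon^4\big(g(u/\varepsilon),0\big),\qquad u\in\R^2.
\]
It is smooth, and flat outside a compact set, so it has positive reach. We claim that $\lfs(0)\ge1-\eta\varepsilon^2$ for small $\varepsilon$.

Let $z=(\xi,w)\in\R^2\times\R^2$ with $|z|\le1-\eta\varepsilon^2$, and consider the function $u\mapsto\frac12|u-\xi|^2+\frac12|G(u)-w|^2$. Outside a compact set its gradient is $u-\xi$, so the gradient has degree one. If the Hessian is positive definite at every critical point, there is therefore only one critical point, and $z\notin\ax(\M_\varepsilon)$.

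Suppose that, along a sequence $\varepsilon\to0$, there are such points $z$, critical points $u=\varepsilon X$, and unit vectors $v$ on which the Hessian is not positive. Then $X$ lies in the support of $\chi_1$, and
\begin{equation}\label{eq:hess}
0\ge1-\ip w{\partial_v^2f}+\varepsilon^2\big(|\partial_vf|^2+\ip f{\partial_v^2f}-w_1\partial_v^2g\big)+O(\varepsilon^4),
\end{equation}
with $f$ and $g$ evaluated at $X$. Since $u$ is critical, $\xi=\varepsilon(X-w_1\nabla f_1-w_2\nabla f_2)+O(\varepsilon^3)$. Moreover
\[
1-\ip w{\partial_v^2f}\ge1-|w|\ge\eta\varepsilon^2+\tfrac12|\xi|^2.
\]
Pass to a subsequence on which $(X,v,w)$ converges. By \eqref{eq:hess} the limit satisfies $\ip w{\partial_v^2f}=1$, so we may assume that it satisfies \eqref{eq:active}. Dividing \eqref{eq:hess} by $\varepsilon^2$ gives $0\ge\eta+H(X)$ in the limit. This contradicts Step 3 and proves the claim.

\emph{Step 5: the angle.}
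Let $p=0$, let $q$ be the point of $\M_\varepsilon$ above $(\varepsilon,\varepsilon)$, and put $s=\sqrt2\,\varepsilon$. Then $q=(\varepsilon,\varepsilon,0,\alpha\varepsilon^2)$. By Step 4, $|p-q|\le\delta\lfs(p)$ holds with
\[
\delta=\frac{|q|}{1-\eta\varepsilon^2}=s+\Big(\frac{\alpha^2}8+\frac\eta2\Big)s^3+O(s^5).
\]
We have $g_x(1,1)=-g_y(1,1)=1+\alpha^2/3$. So the derivative of $G$ at $(\varepsilon,\varepsilon)$ along $(1,-1)/\sqrt2$ has length $s+(\frac12+\frac{\alpha^2}6)s^3$. Since $T_p\M_\varepsilon=\R^2\times\{0\}$,
\[
\angle(T_p\M_\varepsilon,T_q\M_\varepsilon)\ge\arctan\Big(s+\Big(\frac12+\frac{\alpha^2}6\Big)s^3\Big)=\delta+\Big(\frac16+\frac{\alpha^2}{24}-\frac\eta2\Big)\delta^3+O(\delta^5).
\]
Every small $\delta>0$ occurs for some $\varepsilon$. The lower limit in the lemma is therefore at least $\frac16+\frac{\alpha^2}{24}-\frac\eta2$. Letting $\alpha\to1$ and $\eta\to0$ finishes the proof.
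\end{proof}

\end{document}
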